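\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\d{\delta}
\def\e{\varepsilon} \def\k{\kappa} \def\la{\lambda} \def\s{\sigma}

\begin{document}
\title{Rough CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fundamental group of a closed orientable $3$-manifold acts
geometrically on a rough CAT(0) space if and only if no prime factor has Nil or
Sol geometry. We also give a combination theorem for relatively hyperbolic
groups, and show that mapping class groups are bolic.
\end{abstract}

\maketitle

\section{Introduction}

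Buckley and Falk \cite{BF} defined rough CAT(0) spaces by allowing a uniform
additive error in the CAT(0) inequality, with the aim of treating Gromov
hyperbolic spaces and CAT(0) spaces within one theory. The error is needed even
for groups, since a hyperbolic group need not act geometrically on any proper
CAT(0) space \cite{O}. The value of the theory also depends on what else it
contains. The further examples in \cite{BF} are products and spaces glued along
bounded sets, and it is shown there that gluing along unbounded convex sets can
destroy the condition. This leaves aside two classical families of groups that
behave as if they were nonpositively curved but need not be CAT(0): fundamental
groups of closed graph manifolds, and mapping class groups. In this paper we
settle the case of the first family and make partial progress on the second.

Much is known about how close these groups come to being CAT(0). Leeb \cite{Le}
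found closed graph manifolds with no metric of nonpositive curvature. Kapovich
and Leeb \cite{KL1} showed that their fundamental groups are not CAT(0) groups,
and that the same is true of most mapping class groups. On the other hand, graph
manifold groups are quasi-isometric to CAT(0) groups \cite{KL2} and are
hierarchically hyperbolic \cite{HRSS}. Kar \cite{Ka} introduced asymptotically
CAT(0) spaces, where the error is sublinear in the size of the triangle, and
showed that $\widetilde{\mathrm{SL}}_2(\R)$ is one. The closest work to ours is
that of Durham, Minsky and Sisto \cite{DMS}, who gave every colorable
hierarchically hyperbolic group an invariant, roughly geodesic, asymptotically
CAT(0) metric. Their error is of the order of the square root of the size of the
triangle.

A bounded error calls for a different kind of control. Changing the sides of a
thin triangle of size $L$ by $1$ can change the height of its comparison
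triangle by about $\sqrt L$. It is therefore not enough to know distances up to
an additive constant, and some lengths must be controlled exactly.

Our main result, Theorem~\ref{T:3mfd}, says that the fundamental group of a
closed orientable $3$-manifold acts geometrically on a rough CAT(0) space exactly
when no prime factor has Nil or Sol geometry. It covers all of Leeb's examples,
and so gives rough CAT(0) groups that are neither hyperbolic nor CAT(0) and are
not built from such groups by products or by gluing along bounded sets.

The main step is Theorem~\ref{T:flip}, which glues products of two hyperbolic
spaces along unbounded walls. The convexity that is shown in \cite{BF} to be
insufficient is replaced by the existence of gates. Geodesics then become
shortest paths in planar regions, and each triangle has a CAT(0) model that is
exact on one prescribed side. The pattern of the gluing is that of the flip
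manifolds of \cite{KL2}, and its description by two coordinates goes back to
Hume and Sisto \cite{HS}. To fit an arbitrary graph manifold into this pattern
we replace its fibers by quasi-lines, an idea taken from \cite{HRSS}, and we
produce the gates by means of injective hulls \cite{La}.

In Section~\ref{S:relhyp} we show that a relatively hyperbolic group acts
geometrically on a geodesic rough CAT(0) space if its peripheral subgroups do.
In particular, this applies to every group that is hyperbolic relative to CAT(0)
groups. Section~\ref{S:examples} contains the classification of $3$-manifold
groups.

Finally, Theorem~\ref{T:mcg} uses the cubical models of \cite{DMS} to give
mapping class groups a metric in which the CAT(0) inequality between a vertex and
the opposite side holds with bounded error. These groups are therefore bolic, a
condition introduced by Kasparov and Skandalis \cite{KS}. That metric is not a
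length metric, and we have not been able to decide whether mapping class groups
act geometrically on rough CAT(0) spaces.

\section{Preliminaries}\label{S:prelims}

An isometric action is \emph{geometric} if it is cobounded and every bounded set
meets only finitely many of its translates. We do not require spaces to be
proper, and the spaces that we construct in general are not. Products carry the
$l^2$-metric. A \emph{rough isometry} is a map with coarsely dense image that
changes distances by a bounded amount.

We use the definitions of \cite{BF}. A path is an \emph{$h$-short segment} if its
length exceeds the distance between its endpoints by at most $h$. Let $u$ lie on
such a path from $x$ to $y$. A point $\bar u$ of a Euclidean segment
$[\bar x,\bar y]$ of length $d(x,y)$ is a \emph{comparison point} for $u$ if
$|\bar x-\bar u|$ and $|\bar u-\bar y|$ are at most the lengths of the
corresponding subpaths. A length space is \emph{$C$-rCAT(0)} if
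\[ d(u,v)\le|\bar u-\bar v|+C \]
whenever $u,v$ lie on different sides of a triangle of $h$-short segments with
vertices $x,y,z$, where $h=1/\max\{1,d(x,y),d(x,z),d(y,z)\}$, and $\bar u,\bar v$
are comparison points in the Euclidean comparison triangle. It is \emph{rough
CAT(0)} if this holds for some $C$. CAT(0) spaces are rough CAT(0)
\cite[Corollary~4.6]{BF}.

Given points $x,y,z$, we always write $a=d(y,z)$, $b=d(x,z)$ and $c=d(x,y)$. In
the comparison triangle, the point a fraction $s$ of the way from $\bar x$ to
$\bar y$ and the point a fraction $t$ of the way from $\bar x$ to $\bar z$ are at
distance
\[ \Delta(a,b,c;s,t):=\sqrt{st\,a^2+t(t-s)\,b^2-s(t-s)\,c^2}\,. \]
Since $\Delta(a,b,c;s,s)=sa$, two geodesics in a $C$-rCAT(0) space whose
corresponding endpoints are within $r$ of each other stay $(r+2C)$-close.

For $s\le t$, the function $\Delta$ is nondecreasing in $a$ and $b$, and
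nonincreasing in $c$. This suggests the following notion.

\begin{defn}\label{D:model}
Let $X$ be a geodesic space, and choose a constant speed geodesic
$\s_{xy}:[0,1]\to X$ for each ordered pair $x,y$. A \emph{$C$-model} for
$(x,y,z)$ is a triple $(x',y',z')$ in a CAT(0) space such that $a'\le a$,
$b'\le b$, $c'\ge c$, and
\[
d(\s_{xy}(s),\s_{xz}(t))\le d(\s_{x'y'}(s),\s_{x'z'}(t))+C\,,\qquad 0\le s,t\le1\,.
\]
\end{defn}

\begin{lem}\label{L:model}
If every ordered triple in $X$ has a $C$-model, then $X$ is $(3C+3)$-rCAT(0).
\end{lem}

\begin{proof}
For $s\le t$, the CAT(0) inequality in the model and the monotonicity of $\Delta$
give
\begin{equation}\label{E:comp}
d(\s_{xy}(s),\s_{xz}(t))\le\Delta(a,b,c;s,t)+C\,.
\end{equation}
Exchanging $y$ and $z$, we get \eqref{E:comp} for all $s,t$.

Let $u$ lie on an $h$-short segment from $x$ to $y$, with $h\le1/\max\{1,c\}$,
and let its comparison point be at fraction $s$. Then $d(x,u)\le sc+h$ and
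$d(u,y)\le(1-s)c+h$. If we take $z=u$ and $t=1$, then
$\Delta^2\le4s(1-s)ch+h^2\le2$, so $u$ is within $C+\sqrt2$ of $\s_{xy}(s)$. Any
two sides of a triangle issue from a common vertex, so the lemma follows from
\eqref{E:comp}.
\end{proof}

We write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. A space is
\emph{$\d$-hyperbolic} if $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\d$ for all
$o,x,y,z$. We use two standard facts about geodesic $\d$-hyperbolic spaces
\cite[III.H.1]{BH}. First, geodesics with close endpoints stay close. Second,
suppose that the legs of a tripod differ by a bounded amount from those of the
comparison tripod of a geodesic triangle. Then there is a map from the tripod to
the space that increases distances by a bounded amount and stays boundedly close
to each side of the triangle. We call it a \emph{tripod map}. Legs of tripods may
have length zero.

A subset $A$ of a metric space is \emph{gated} if every point $p$ has a
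\emph{gate} $g(p)\in A$ such that $d(p,q)=d(p,g(p))+d(g(p),q)$ for all $q\in A$.
Gated sets are closed, and $g$ is $1$-Lipschitz. Two gated sets $A,A'$ have
\emph{constant gates} if the gate map to each is constant on the other. If
$q\in A$ and $q'\in A'$ are these two gates, then
\begin{equation}\label{E:gates}
d(p,p')=d(p,q)+d(q,q')+d(q',p')\,,\qquad p\in A,\ p'\in A'\,.
\end{equation}
A singleton is gated, and it has constant gates with every gated set.

The \emph{injective hull} $E(S)$ of a metric space $S$ is the set of functions
$f:S\to\R$ satisfying $f(x)=\sup_y(d(x,y)-f(y))$, with the supremum metric. It is
a geodesic space containing $S$, we have $d(f,x)=f(x)$ for $x\in S$, and
isometries of $S$ extend canonically to $E(S)$. If $S$ is $\d$-hyperbolic, then so
is $E(S)$; see \cite[Proposition~1.3 and Section~3]{La}. By a \emph{line} we mean
an isometric copy of $\R$.

\begin{lem}\label{L:hull}
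If $S$ is roughly isometric to a geodesic hyperbolic space, then $S$ is coarsely
dense in $E(S)$. Every line that is gated in $S$ is gated in $E(S)$.
\end{lem}

\begin{proof}
Given $f\in E(S)$, pick $x,y\in S$ with $f(x)+f(y)\le d(x,y)+1$. On a rough
geodesic from $x$ to $y$ there is $p\in S$ with $d(x,p)\le f(x)+C$ and
$d(p,y)\le f(y)+C$, where $C$ depends only on $S$. By hyperbolicity,
\[
f(p)+d(x,y)\le\max\{f(x)+d(p,y),\,f(y)+d(x,p)\}+2\d\le d(x,y)+C+1+2\d\,,
\]
so $f$ is boundedly close to $p$.

On a gated line, each function $d(\cdot,y)-f(y)$ has the form
$r\mapsto\max\{r+A,\,B-r\}$. Their supremum $f$ has the same form, and this says
that $f$ has a gate in the line.
\end{proof}

\section{Rough CAT(0) spaces: gluing along walls}\label{S:flip}

In this section we glue products of hyperbolic spaces along subproducts,
exchanging the two factors each time.

\begin{defn}\label{D:flip}
Let $T$ be a simplicial tree. Suppose that for each vertex $v$ we have geodesic
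spaces $B_v$ and $Q_v$, and that $B_v$ contains a closed isometric copy of $Q_w$
for each neighbor $w$ of $v$. The associated \emph{tree of products} $X$ is
obtained from the \emph{pieces} $X_v=B_v\times Q_v$ by identifying the
\emph{wall} $Q_w\times Q_v\subset X_v$ with $Q_v\times Q_w\subset X_w$ by
exchanging the coordinates.

We call $X$ a \emph{$\d$-flip space} if all $B_v$ and $Q_v$ are $\d$-hyperbolic
and, for each $v$, the subsets $Q_w\subset B_v$ are gated and any two of them have
constant gates.
\end{defn}

We give $X$ the glued metric \cite[I.5.24]{BH}. The pieces are isometrically
embedded. The distance from a point of $X_v$ to a point of $X_w$ is the infimum
of the lengths of paths that cross, in order, the walls on the path from $v$ to
$w$.

\begin{thm}\label{T:flip}
Every $\d$-flip space is geodesic and $C$-rCAT(0), with $C$ depending only on
$\d$.
\end{thm}

The proof needs three lemmas. The first concerns planar geometry.

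Let $I_j=[\a_j,\b_j]$, $-1\le j\le k+1$, be compact intervals with
$\a_{j-1}\le\a_{j+1}$ and $\b_{j-1}\le\b_{j+1}$. For $0\le j\le k$, put
$J_j=[\a_{j-1},\b_{j+1}]$, and let $R_j$ be $J_j\times I_j$ if $j$ is even and
$I_j\times J_j$ if $j$ is odd. We call $K=\bigcup R_j$ a \emph{corridor}. Its
\emph{ends} are the lower left corner of $R_0$ and the upper right corner of
$R_k$.

The corners of $R_j$ are nondecreasing in $j$, and $R_j\cap R_{j+1}$ is the
product of $I_j$ and $I_{j+1}$ in the appropriate order. Thus $K$ is the region
between two monotone staircases joining its ends. With its length metric $d_K$,
it is the result of gluing the $R_j$ along their successive intersections, so it
is CAT(0). The geodesic joining the ends is the \emph{string} of $K$. Two
corridors with the same $k$ are \emph{$\e$-close} if the corresponding numbers
$\a_j,\b_j$ differ by at most $\e$. We write $|\cdot|_1$ for the $l^1$-norm.

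\begin{lem}\label{L:corridor}
\mbox{}
\begin{enumerate}
\item[(a)] In any corridor, $d_K(p,q)\le|p-q|_1$.
\item[(b)] The strings of $\e$-close corridors are at Hausdorff distance at most
$4\e$ in the norm $|\cdot|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in R_i$ and $q\in R_l$, with $i<l$. Raise each coordinate of $p$, if
necessary, to that of the lower left corner of $R_{i+1}$. The new point lies in
$R_i\cap R_{i+1}$, and each of its coordinates is between those of $p$ and $q$.
Part (a) follows by induction.

For (b), note that $K$ is closed under coordinatewise maxima. Replacing both
coordinates of a path by their running maxima does not lengthen it, so the string
is monotone. Use the sum of the two coordinates as an independent variable and
their difference as a dependent one. Then $K$ is the region between the graphs of
$1$-Lipschitz functions $f^-\le f^+$, and the string is the graph of a function
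$g$. Since the string cannot be shortened, $g$ is convex on any interval where
$g>f^-$, and concave on any interval where $g<f^+$. Extend all three functions to
$\R$ by constants.

Let $\tilde f^\pm$ and $\tilde g$ come from an $\e$-close corridor. Each corridor
lies in the $2\e$-neighborhood of the other, and their ends are $2\e$-close, so
$|f^\pm-\tilde f^\pm|\le4\e$. Any component $U$ of $\{g-\tilde g>4\e\}$ is a
bounded interval on which $g>f^-$ and $\tilde g<\tilde f^+$. Hence $g-\tilde g$ is
convex on $U$ and equals $4\e$ at its endpoints, which is impossible. By symmetry
$|g-\tilde g|\le4\e$, and (b) follows.
\end{proof}

Now let $X$ be any tree of products, let $v_0,\dots,v_k$ be a geodesic in $T$,
and let $x\in X_{v_0}$ and $y\in X_{v_k}$. Write $B_j$ and $Q_j$ for $B_{v_j}$ and
$Q_{v_j}$. Let $Q_{-1}\subset B_0$ and $Q_{k+1}\subset B_k$ be the singletons
consisting of the first coordinates of $x$ and $y$.

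A \emph{chart} from $x$ to $y$ consists of a corridor $K$ and unit speed geodesics
$\eta_j:I_j\to Q_j$ and $\g_j:J_j\to B_j$, each with a $1$-Lipschitz left inverse.
We require that $\eta_{j\pm1}$ and its left inverse be restrictions of $\g_j$ and
its left inverse. The products of these geodesics then fit together to give a
$1$-Lipschitz map $\Gamma:K\to X$, which we require to take the ends of $K$ to $x$
and $y$. The left inverses fit together to give a $1$-Lipschitz map from
$X_{v_0}\cup\dots\cup X_{v_k}$ to $K$. Thus $\Gamma$ is an isometric embedding,
and it takes the string to a geodesic from $x$ to $y$.

In a flip space, define points $a_j,b_j\in Q_j$ as follows. Let $(a_{-1},a_0)=x$,
and for $j\ge1$ let $a_j$ be the gate of $Q_{j-2}$ in $Q_j$, taken in $B_{j-1}$.
Let $(b_{k+1},b_k)=y$, and for $j\le k-1$ let $b_j$ be the gate of $Q_{j+2}$ in
$Q_j$, taken in $B_{j+1}$.

\begin{lem}\label{L:chart}
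In a flip space there is a chart from $x$ to $y$ in which $\a_{-1}=\a_0=0$,
\[ \b_j-\a_j=d(a_j,b_j)\,,\qquad \a_{j+1}-\b_{j-1}=d(b_{j-1},a_{j+1})\,, \]
and $\eta_j$ runs from $a_j$ to $b_j$.
\end{lem}

\begin{proof}
Choose the geodesics $\eta_j$. Let $\g_j$ follow $\eta_{j-1}$, then a geodesic
from $b_{j-1}$ to $a_{j+1}$, and then $\eta_{j+1}$. This is a geodesic by
\eqref{E:gates}. As left inverses, take $p\mapsto\a_j+(p|b_j)_{a_j}$ on $Q_j$ and
$p\mapsto\a_{j-1}+(p|b_{j+1})_{a_{j-1}}$ on $B_j$. By \eqref{E:gates}, the second
map restricts to the first on $Q_{j-1}$ and on $Q_{j+1}$.
\end{proof}

The last lemma replaces a hyperbolic space with three gated subsets by a tripod.
No distance is changed on one side, and the other two sides only get shorter.

Let $B$ be a geodesic $\d$-hyperbolic space, let $A_x,A_y,A_z$ be gated subsets
any two of which have constant gates, and let $p_i\in A_i$. Write
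$L_{ij}=d(p_i,p_j)$, and let $e_{ij}$ be the distance from $p_i$ to the gate of
$p_j$ in $A_i$. For a tripod with endpoints $p'_i$ and closed subtrees
$A'_i\ni p'_i$, define $L'_{ij}$ and $e'_{ij}$ in the same way. Thus $e'_{ij}$ is
the length of $A'_i\cap[p'_i,p'_j]$.

\begin{lem}\label{L:tripod}
There is such a tripod $B'$ with the following properties.
\begin{enumerate}
\item[(a)] $L'_{xy}=L_{xy}$, $e'_{xy}=e_{xy}$ and $e'_{yx}=e_{yx}$.
\item[(b)] $|L'_{ij}-L_{ij}|\le5\d$ and $|e'_{ij}-e_{ij}|\le5\d$ for all $i\ne j$.
\item[(c)] For $i=x,y$ we have $L'_{iz}\le L_{iz}$, and the map
$r\mapsto\max\{0,\,r-L_{iz}+L'_{iz}\}$ takes $[0,e_{iz}]$ into $[0,e'_{iz}]$ and
$[L_{iz}-e_{zi},L_{iz}]$ into $[L'_{iz}-e'_{zi},L'_{iz}]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in A_i$, the gate property gives $(p|p_j)_{p_i}\le e_{ij}$, with equality
when $p$ is the gate of $p_j$. Applying hyperbolicity to this gate, we get
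\begin{equation}\label{E:eij}
e_{ik}\ge\min\{e_{ij},\,(p_j|p_k)_{p_i}\}-\d\,,\qquad\{i,j,k\}=\{x,y,z\}\,.
\end{equation}

Write $L=L_{xy}$, $t(p)=(p|p_y)_{p_x}$ and $h(p)=(p_x|p_y)_p$, and abbreviate
$t=t(p_z)$ and $h=h(p_z)$. The functions $t(\cdot)$ and $h(\cdot)$ are
$1$-Lipschitz, have sum $d(p_x,\cdot)$, and are nondecreasing along geodesics
issuing from $p_x$. The gate $g$ of $p_z$ in $A_x$ lies on a geodesic from $p_x$
to $p_z$, and $t(g)\le e_{xy}$. Hence
\begin{equation}\label{E:height}
h\ge h(g)\ge e_{xz}-e_{xy}\,.
\end{equation}
Exchanging $x$ and $y$ replaces $t(\cdot)$ by $L-t(\cdot)$, and replaces $g$ by
the gate $g'$ of $p_z$ in $A_y$.

Let $B'$ be the segment $[0,L]=[p'_x,p'_y]$ with a leg of length
$h_0=\max\{h-4\d,0\}$, ending at $p'_z$, attached at a point $t_0$. We claim that
$t_0$ can be chosen with $|t_0-t|\le\d$ so that
\begin{equation}\label{E:choice}
L_{xz}-L'_{xz}\ge0\,,\qquad\text{and}\qquad
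L_{xz}-L'_{xz}\ge e_{xz}-e_{xy}\ \text{ if }t_0>e_{xy}\,,
\end{equation}
and so that the symmetric conditions hold for $y$.

If $e_{xz}\le e_{xy}+4\d$ and $e_{yz}\le e_{yx}+4\d$, then $t_0=t$ works by
\eqref{E:height}. By symmetry we may therefore assume that $e_{xz}>e_{xy}+4\d$.
Hyperbolicity gives $e_{xy}\ge t(g)\ge\min\{e_{xz},t\}-\d$, so
$t\le t(g)+\d\le e_{xy}+\d$. In particular,
\[ h-h(g)\le d(p_z,g)\le h-h(g)+\d\,. \]

Suppose that $e_{yz}>e_{yx}+3\d$. The last estimate then holds for $g'$ as well.
Both $h(g)$ and $h(g')$ exceed $3\d$, so both $d(p_z,g)$ and $d(p_z,g')$ are less
than $h$. Applying hyperbolicity twice at $p_z$, along the sequence
$g,p_x,p_y,g'$, we obtain
\[ d(g,g')\le|d(p_z,g)-d(p_z,g')|+4\d\le|h(g)-h(g')|+5\d\,. \]
But $h(\cdot)$ vanishes at the mutual gates of $A_x$ and $A_y$, so
\eqref{E:gates} gives $d(g,g')\ge h(g)+h(g')$. This is a contradiction, and so
$e_{yz}\le e_{yx}+3\d$.

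Now take $t_0=\min\{t,e_{xy}\}$. We have $h_0=h-4\d$ by \eqref{E:height}, so
\eqref{E:choice} holds. Moreover $L_{yz}-L'_{yz}\ge3\d\ge e_{yz}-e_{yx}$. This
proves the claim. In all cases, $0\le L_{iz}-L'_{iz}\le5\d$.

If $t_0>e_{xy}$, let $A'_x=[0,e_{xy}]$. Then $e'_{xz}=e_{xy}$, and this is within
$5\d$ of $e_{xz}$ by \eqref{E:eij} and \eqref{E:choice}. If $t_0\le e_{xy}$, let
$A'_x$ be the union of $[0,e_{xy}]$ and the initial segment of $[p'_x,p'_z]$ of
length $\min\{e_{xz},L'_{xz}\}$. Then $e'_{xz}$ is the larger of this length and
$t_0$, while $t_0\le e_{xz}+2\d$ by \eqref{E:eij}. In both cases
\[
e'_{xy}=e_{xy}\,,\qquad|e'_{xz}-e_{xz}|\le5\d\,,\qquad
L'_{xz}-e'_{xz}\le L_{xz}-e_{xz}\,.
\]
Define $A'_y$ symmetrically.

Finally, let $A'_z$ be the union of the initial segments of $[p'_z,p'_i]$ of
lengths $\min\{e_{zi},L'_{iz}\}$, $i=x,y$. By \eqref{E:eij},
\[ \min\{e_{zi},L'_{iz}\}\le e'_{zi}\le e_{zi}+\d\,. \]
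The last two displays give (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flip}]
For each $x\in X$, fix a vertex $v(x)$ with $x\in X_{v(x)}$. Let $\s_{xy}$ be the
geodesic given by a chart as in Lemma~\ref{L:chart}. By Lemma~\ref{L:model}, it
suffices to find a model for each triple $(x,y,z)$. Below, $C$ denotes various
constants that depend only on $\d$.

Let $v$ be the median of $v(x),v(y),v(z)$, and let $v=u_0,\dots,u_m=v(x)$ be the
geodesic in $T$, which we call the $x$-branch. Write $Q^j=Q_{u_j}$, and let
$Q^{m+1}\subset B_{u_m}$ be the singleton consisting of the first coordinate of
$x$. Define $o_j\in Q^j$ by letting $(o_{m+1},o_m)=x$, and letting $o_j$ be the
gate of $Q^{j+2}$ for $j<m$. For $j\ge2$, let $n_j\in Q^j$ be the gate of
$Q^{j-2}$. Put
\[ q_x=o_0\in Q_v\,,\qquad A_x=Q^1\subset B_v\,,\qquad p_x=o_1\in A_x\,, \]
and make the same definitions for $y$ and $z$. On the $x$-branch, the charts from
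$x$ to $y$ and from $x$ to $z$ both pass through the points $o_j$ and $n_j$. They
leave $A_x$ at the gates of $p_y$ and $p_z$, respectively.

We first build the model. Let $B'_v$ be the tripod given by Lemma~\ref{L:tripod},
and let $Q'_v$ be the comparison tripod of $q_x,q_y,q_z$. On the $x$-branch, put
$Q'^0=Q'_v$, $o'_0=q'_x$, $Q'^1=A'_x$ and $o'_1=p'_x$. For $j\ge2$, let $Q'^j$ be
a segment $[n'_j,o'_j]$ of length $d(n_j,o_j)$. For $1\le j\le m$, put
$Q'_{u_j}=Q'^j$, and let $B'_{u_j}$ consist of $Q'^{j-1}$ and $Q'^{j+1}$, joined
by a segment of length $d(o_{j-1},n_{j+1})$ from $o'_{j-1}$ to $n'_{j+1}$. Let
$x'=(o'_{m+1},o'_m)$, and do the same on the other two branches. These data define
a finite tree of products $X'$ whose factors are finite metric trees. It is CAT(0)
by Reshetnyak's gluing theorem \cite[II.11.1]{BH}.

Next we compare side lengths. Between any two of $x',y',z'$ there is a chart made
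of segments in these trees, with nearest point projections as left inverses. Its
corridor is built from the same lengths as the corresponding corridor for $X$,
except that the three numbers $L_{ij},e_{ij},e_{ji}$ are replaced by
$L'_{ij},e'_{ij},e'_{ji}$. By Lemma~\ref{L:tripod}(a), the corridors for $(x,y)$
and $(x',y')$ coincide, so $c'=c$.

For the other two pairs, the corridors are $C$-close by
Lemma~\ref{L:tripod}(b). Apply the map of Lemma~\ref{L:tripod}(c) to the interval
$J_j$ with $v_j=v$, extend it by translations to the rest of that coordinate
axis, and leave the other coordinate unchanged. This sends each $I_j$ into the
corresponding interval for $X'$. It is therefore a $1$-Lipschitz map from the
corridor for $X$ to the corridor for $X'$, and it takes ends to ends. Hence
$a'\le a$ and $b'\le b$.

We now map each piece $X'_u$ to $X_u$. On $B'_v$ and $Q'_v$ use tripod maps. The
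first of these sends $A'_i$ into the $C$-neighborhood of $A_i$, by
Lemma~\ref{L:tripod}(b). On $Q'^1=A'_i$, use its composition with the gate map to
$A_i$. Map all the remaining segments isometrically to geodesics between the
corresponding points. Taking products, we get maps $\Psi_u:X'_u\to X_u$ that
increase distances by at most $C$ and agree up to $C$ on common walls. Among the
vertices at distance at least $3$ from $v$, these maps are isometric and agree
exactly. A geodesic in $T$ contains at most five other vertices, so
\begin{equation}\label{E:psi}
d(\Psi_u(p),\Psi_w(q))\le d(p,q)+C\,,\qquad p\in X'_u,\ q\in X'_w\,.
\end{equation}
We drop the subscript on $\Psi$, since it affects only the constants.

Let $\Gamma$ and $\Gamma'$ be the charts from $x$ to $y$ and from $x'$ to $y'$, or
those from $x$ to $z$ and from $x'$ to $z'$, with rectangles $R_j$ and $R'_j$. In
each factor of the $j$th piece, $\Gamma$ and $\Psi\circ\Gamma'$ follow, up to $C$,
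geodesics with $C$-close endpoints. Therefore
\begin{equation}\label{E:close}
d(\Gamma(p),\Psi(\Gamma'(p')))\le|p-p'|_1+C\,,\qquad p\in R_j,\ p'\in R'_j\,.
\end{equation}
In particular, $\Psi$ takes $x'$ and $z'$ to within $C$ of $x$ and $z$. Since the
corridors for the side from $x$ to $y$ coincide, it also takes $\s_{x'y'}(s)$ to
within $C$ of $\s_{xy}(s)$.

It remains to treat $\s_{xz}(t)=\Gamma(p)$. By Lemma~\ref{L:corridor}(b), there is
a point $p'$ on the string for $(x',z')$ with $|p-p'|_1\le C$. Say that
$p'\in R'_j$, and pick $p''\in R_j$ within $C$ of $p'$. By
Lemma~\ref{L:corridor}(a), $d(\Gamma(p),\Gamma(p''))\le C$. So by
\eqref{E:close}, the point $\xi=\Gamma'(p')$ of $[x',z']$ satisfies
$d(\s_{xz}(t),\Psi(\xi))\le C$. Now \eqref{E:psi} gives
\[ d(x',\xi)\ge tb-C\,,\qquad d(\xi,z')\ge(1-t)b-C\,. \]
As $b\ge b'$, it follows that $\xi$ is within $C$ of $\s_{x'z'}(t)$. One more
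application of \eqref{E:psi} shows that $(x',y',z')$ is a $C$-model for
$(x,y,z)$.
\end{proof}

\section{Rough CAT(0) and relative hyperbolicity}\label{S:relhyp}

In this section we apply Lemma~\ref{L:model} to spaces in which the
nonhyperbolic parts are isolated from one another.

\begin{thm}\label{T:relhyp}
Let $G$ be a finitely generated group that is hyperbolic relative to subgroups
$P_1,\dots,P_k$. If each $P_i$ acts geometrically on a geodesic rough CAT(0)
space, then so does $G$.
\end{thm}

We use two known facts. The first is that nearest point projection to a
peripheral coset is coarsely Lipschitz and sends every other peripheral coset to
a set of bounded diameter, with uniform constants \cite{Si}.

The second concerns a geodesic space quasi-isometric to $G$, with subsets $Z$
corresponding to the peripheral cosets; see \cite[Sections~5 and~8]{DS} and
\cite[Section~4]{Dr}. For each $r$ there is $D$ such that every triangle whose
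sides are $(1,r)$-quasi-geodesics satisfies one of the following conditions.
\begin{enumerate}
\item[(C)] Some point is within $D$ of all three sides.
\item[(P)] Some $Z$ has a neighborhood of radius at most $D$ that meets all three
sides, and the two sides issuing from any vertex first enter this neighborhood at
points within $D$ of each other.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:relhyp}]
Let $P_i$ act on $Z_i$, with base point $z_i$, and multiply the metric of $Z_i$ by
a small $\e>0$. Start from a Cayley graph of $G$ with unit edges. For each coset
$gP_i$, add a copy $gZ_i$ of $Z_i$, and join each vertex $gp$, $p\in P_i$, to
$gpz_i$ by a unit edge. Call the resulting space $X$. A ball in $X$ contains only
finitely many vertices of the Cayley graph, so $X$ is geodesic and $G$ acts on it
geometrically. Below, $C$ denotes various constants that depend only on $X$.

Fix one of the copies $Z$, and define a retraction $\rho:X\to Z$ as follows. Send
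a vertex to the attaching point of its projection to the coset of $Z$. Send every
other copy to the image of one vertex of its coset, and map unit edges to
geodesics. By the first fact, we can choose $\e$ so small that unit edges have
images of length at most $1/2$. Then $\rho$ is $1$-Lipschitz, and it at least
halves lengths outside $Z$. In particular, $Z$ is isometrically embedded.

Suppose that the endpoints $p,q$ of a geodesic are within $r$ of $Z$, and that the
geodesic spends length $l$ outside $Z$. Then
\[ d(p,q)-4r\le d(\rho(p),\rho(q))\le d(p,q)-l/2\,, \]
so $l\le8r$. Taking $r=0$, we see that $Z$ is convex. Thus such a geodesic lies in
$Z$ apart from initial and final segments of total length at most $8r$.

We claim that geodesics $\g,\g'$ whose corresponding endpoints are within $r$ of
each other stay close, with a bound that depends only on $r$ and $X$. Given
$p\in\g$, consider the triangle whose sides are the two halves of $\g$ at $p$,
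and $\g'$ extended to the endpoints of $\g$. In case (C), the point $p$ is within
$4D+r$ of $\g'$. In case (P), it lies on a subsegment of $\g$ whose endpoints are
near some $Z$ and near $\g'$. This subsegment and the corresponding one of $\g'$
lie in $Z$ up to bounded pieces. They stay close because $Z$ is rough CAT(0). This
proves the claim.

Now consider a geodesic triangle with vertices $x,y,z$. If some point is within
$C$ of all three sides, then the claim shows that the comparison tripod is a
$C$-model. This covers case (C). It also covers case (P) when one side misses
$Z$, since that side then spends only bounded length near $Z$.

In the remaining case, the sides meet $Z$ in segments $[x_y,y_x]$, $[y_z,z_y]$ and
$[z_x,x_z]$. Here $d(x_y,x_z)\le C$, and similarly at the other two vertices. Put
\[ \la_x=d(x,x_z)\,,\qquad\la_y=d(y,y_z)\,,\qquad\la_z=(z_x|z_y)_z\,. \]
Choose $z^*\in[z_x,z_y]\subset Z$ with $d(z^*,z_i)=d(z,z_i)-\la_z$ for $i=x,y$. To
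the vertices of the filled Euclidean comparison triangle of $x_z,y_z,z^*$, attach
segments of lengths $\la_x,\la_y,\la_z$, with free ends $x',y',z'$. This space is
CAT(0), and
\[
b'=\la_x+d(x_z,z^*)+\la_z\le b\,,\qquad a'\le a\,,\qquad
c'=\la_x+d(x_z,y_z)+\la_y\ge c\,.
\]

Map the boundary of the Euclidean triangle to a geodesic triangle in $Z$ with
vertices $x_z,y_z,z^*$. Map the attached segments to $[x,x_z]$, to $[y,y_z]$, and
to an initial segment of $[z,z_x]$. Since $Z$ is rough CAT(0), this increases
distances by at most $C$. Each side of the triangle $x'y'z'$ has three parts. By
the claim, these are mapped $C$-close to the three parts of the corresponding
side of $xyz$, whose lengths differ from theirs by at most $C$. Thus $(x',y',z')$
is a $C$-model, and Lemma~\ref{L:model} applies.
\end{proof}

\section{Examples}\label{S:examples}

We now come to our main result.

\begin{thm}\label{T:3mfd}
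For a closed orientable $3$-manifold $M$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\pi_1M$ acts geometrically on a geodesic rough CAT(0) space;
\item[(b)] $\pi_1M$ acts geometrically on a rough CAT(0) space;
\item[(c)] no prime factor of $M$ has Nil or Sol geometry.
\end{enumerate}
\end{thm}

We first construct the two factors of the pieces of a flip space.

Let $N$ be a compact orientable Seifert manifold whose base orbifold has a
hyperbolic metric with geodesic, possibly empty, boundary. Let
$\Sigma\subset\mathbb H^2$ be the universal cover of the base, and let
$f\in\pi_1N$ be the class of a regular fiber. Suppose that on each boundary torus
we are given a slope different from the fiber.

\begin{lem}\label{L:fiber}
The group $\pi_1N$ acts on a geodesic space $Q$, roughly isometric to $\R$, on
which $\langle f\rangle$ acts geometrically. Moreover, $Q$ contains an equivariant
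family of lines $L_\Pi$, indexed by the boundary planes $\Pi$ of $\widetilde N$.
The stabilizer of $\Pi$ acts on $L_\Pi$ by translations, with $f$ translating by
distance $1$ and the given slope acting trivially.
\end{lem}

\begin{proof}
Regard $\widetilde N\to\Sigma$ as a principal $\R$-bundle in which $f$ acts as
translation by $1$. The group $\pi_1N$ acts by bundle maps, possibly reversing the
fibers. By a partition of unity, choose an invariant connection whose horizontal
curves on each boundary torus are closed and have the given slope.

For $p,q\in\widetilde N$, transport $p$ to the fiber of $q$ along the geodesic in
$\Sigma$, and let $s(p,q)$ be the signed distance from the resulting point to $q$.
Then $|s|$ is invariant. The curvature of the connection is bounded, by
cocompactness, and geodesic triangles have area at most $\pi$. So there is $D$
such that
\begin{equation}\label{E:cocycle}
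|s(p,q)+s(q,r)-s(p,r)|\le D\,.
\end{equation}
Also $s(p,q)=0$ when $p$ and $q$ lie on the same horizontal curve in a boundary
plane.

Let $L_\Pi$ be the line whose points are the horizontal curves in $\Pi$. Let $S$
be the disjoint union of all the lines $L_\Pi$ and all the fibers of
$\widetilde N$. Identify each $L_\Pi$ with one fiber in $\Pi$, fix
$o\in\widetilde N$, and define $\varphi:S\to\R$ by $\varphi(p)=s(o,p)$. This map is
an isometry on each line. By \eqref{E:cocycle}, an element of $\pi_1N$ changes
$|\varphi(p)-\varphi(q)|$ by at most $4D$.

Define the distance between $p,q\in S$ to be
$\sup_g|\varphi(gp)-\varphi(gq)|$, plus $1$ if $p$ and $q$ lie on different lines.
This is an invariant metric that agrees with the given metric on each line, and
$\varphi$ is a rough isometry with $\varphi(fp)=\varphi(p)+1$. By
Lemma~\ref{L:hull}, we may take $Q=E(S)$.
\end{proof}

\begin{lem}\label{L:base}
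If $\partial\Sigma\ne\emptyset$, then $\pi_1N/\langle f\rangle$ acts on a geodesic
hyperbolic space $E$ that is equivariantly roughly isometric to $\Sigma$. It
contains the boundary lines of $\Sigma$, equivariantly and isometrically, as gated
subsets. Any two of them have constant gates and are at distance at least $1$.
\end{lem}

\begin{proof}
Two boundary lines have a common perpendicular $[q,q']$, whose length $\la$ is
bounded away from $0$. For points $p,p'$ on these lines, at distances $r,r'$ from
$q,q'$, hyperbolic trigonometry gives
\[ \cosh d(p,p')\ge(\cosh\la-1)\cosh r\cosh r'\,. \]
Hence $r+\la+r'-K\le d(p,p')\le r+\la+r'$ for some constant $K\ge1$.

On $S=\partial\Sigma$, keep the metric on each line, and declare the distance from
$p$ to $p'$ to be $r+\la+r'+K$. The new distance lies between $d+K$ and $d+2K$ for
points on different lines. This gives the triangle inequality for points on three
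different lines, and the other cases are immediate. The new metric is invariant,
$S$ is roughly isometric to $\Sigma$, and the lines are gated with constant gates.
By Lemma~\ref{L:hull}, we may take $E=E(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3mfd}]
Clearly (a) implies (b). Assume (b). By rough convexity \cite[Lemma~4.7]{BF},
short segments give $\pi_1M$ a bounded combing by quasi-geodesics, so its Dehn
function is at most quadratic. The same is then true of its retracts, and so of
the fundamental groups of the prime factors. The Dehn function is cubic for closed
Nil manifolds and exponential for closed Sol manifolds, so (c) holds. See
\cite[Chapters~3 and~8]{Ep} for these facts.

Now assume (c). A free product is hyperbolic relative to its factors, so by
Theorem~\ref{T:relhyp} we may assume that $M$ is prime. We use geometrization; see
\cite[Chapter~1]{AFW}. If $M$ has geometry $S^3$, $S^2\times\R$, $\R^3$ or
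$\mathbb H^3$, then $\pi_1M$ is a CAT(0) group. The same holds if $M$ is not
geometric and has a hyperbolic piece, because $M$ then has a metric of nonpositive
curvature \cite{Le}. If $M$ has geometry $\mathbb H^2\times\R$ or
$\widetilde{\mathrm{SL}}_2(\R)$, then $\pi_1M$ acts geometrically on
$\mathbb H^2\times Q$, with $Q$ as in Lemma~\ref{L:fiber}. This is a flip space
with one piece.

In the remaining case, $M$ is cut by incompressible tori and one-sided Klein
bottles into Seifert manifolds over hyperbolic orbifolds, and the fibers do not
match across any of these surfaces. Let $T$ be the tree dual to the lifted
decomposition. The group $G=\pi_1M$ acts on $T$, possibly with inversions. Each
stabilizer $G_v$ is the fundamental group of a Seifert piece, with fiber class
$f_v$ defined up to inversion. For neighbors $v,w$, the group
$G_v\cap G_w\cong\Z^2$ contains $\langle f_v,f_w\rangle$ with finite index. We make
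all choices below for orbit representatives of vertices and oriented edges, and
extend them by $G$.

The boundary lengths of a hyperbolic orbifold with geodesic boundary can be
prescribed arbitrarily. Choose them so that $f_w$ translates the boundary line
$\ell_{vw}\subset\Sigma_v$ facing $w$ by distance $1$. Apply Lemma~\ref{L:fiber}
to each piece, using the fibers of its neighbors as slopes. This gives spaces
$Q_w$, with lines $L_{wv}\subset Q_w$. The group $G_v\cap G_w$ acts by translations
on both $\ell_{vw}$ and $L_{wv}$. In both actions $f_v$ acts trivially and $f_w$
translates by distance $1$. So there is an equivariant isometry between these two
lines.

Let $E_v$ be given by Lemma~\ref{L:base}. Form $B_v$ by gluing $Q_w$ to $E_v$
along $L_{wv}=\ell_{vw}$, for each neighbor $w$. Any path from outside $Q_w$ enters
$Q_w$ through $\ell_{vw}$. Hence the gate of a point of $E_v$ in $\ell_{vw}$ is also
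its gate in $Q_w$, and the subsets $Q_w$ are gated with constant gates. It follows
that $B_v$ is geodesic. Each $Q_w$ lies within bounded distance of $L_{wv}$, so
$B_v$ is hyperbolic and equivariantly roughly isometric to $\Sigma_v$. There are
finitely many orbits of vertices, so we obtain a $\d$-flip space $X$ with an
isometric action of $G$. By Theorem~\ref{T:flip}, $X$ is geodesic and rough
CAT(0).

The group $G_v/\langle f_v\rangle$ acts geometrically on $\Sigma_v$, and
$\langle f_v\rangle$ acts geometrically on $Q_v$. So $G_v$ acts geometrically on
$X_v$, and $G$ acts coboundedly on $X$. The walls in $X_v$ are at mutual distance
at least $1$, and a bounded subset of $X_v$ meets only finitely many of them. Thus
a bounded subset of $X$ meets only finitely many pieces, and the action of $G$ is
geometric.
\end{proof}

Combining this with the results of \cite{Le} and \cite{KL1} quoted in the
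Introduction, we get the following.

\begin{cor}
There are closed graph manifolds whose fundamental groups act geometrically on
rough CAT(0) spaces, but are neither hyperbolic groups nor CAT(0) groups.
\end{cor}

Finally, we turn to mapping class groups. Following \cite[Definition~3.10]{BF}, we
call a metric space \emph{bolic} if there is $C$ such that any two points $x,y$
have a point $m$ with $d(m,z)\le\Delta(a,b,c;\frac12,1)+C$ for all $z$. For length
spaces this is the very weak rough CAT(0) condition
\cite[Proposition~3.11]{BF}.

\begin{thm}\label{T:mcg}
Let $G$ be the mapping class group of a surface of finite type, or any colorable
hierarchically hyperbolic group. There are a left-invariant metric $d$ on $G$,
quasi-isometric to a word metric, a constant $C$, and points $\s_{xy}(s)\in G$,
such that
\[
d(\s_{xy}(s),z)\le\Delta(a,b,c;s,1)+C\,,\qquad x,y,z\in G,\ 0\le s\le1\,.
\]
In particular, $(G,d)$ is bolic.
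\end{thm}

We use the following results from \cite[Sections~2 and~3]{DMS}, in which cube
complexes carry their CAT(0) metrics. There are a left-invariant metric $d_0$ on
$G$, quasi-isometric to a word metric, and a constant $N$, with these properties.
\begin{enumerate}
\item[(i)] Each $F\subset G$ with at most three elements has a finite CAT(0) cube
complex $Y_F$ and a map $\Phi_F:Y_F\to(G,d_0)$ that changes distances by at most
$N$. For each $x\in F$ there is a vertex $\psi_F(x)$ whose image is within $N$ of
$x$.
\item[(ii)] If $F\subset F'$, there are maps $\eta:Y_F\to R$ and
$\eta':Y_{F'}\to R'$, each collapsing at most $N$ hyperplanes, and a convex
embedding $\theta:R\to R'$. These satisfy
$d_0(\Phi_F(p),\Phi_{F'}(p'))\le N$ whenever $\theta\eta(p)=\eta'(p')$.
\item[(iii)] Collapsing a hyperplane changes distances by at most $1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:mcg}]
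For $F=\{x,y\}$, let $\s_{xy}(s)$ be the image under $\Phi_F$ of the point at
fraction $s$ on the geodesic from $x'=\psi_F(x)$ to $y'=\psi_F(y)$. Given $z$, apply
(ii) with $F'=\{x,y,z\}$. Collapsing hyperplanes may move this geodesic, so we
first put the collapsed hyperplanes back.

Let $\pi:R'\to\theta(R)$ be the combinatorial nearest point retraction, which
preserves medians. The pairs of vertices $(p,r)\in Y_F\times R'$ with
$\theta\eta(p)=\pi(r)$ form a finite median algebra, and so are the vertices of a
CAT(0) cube complex $W$; see \cite{Ro}. Every hyperplane of $W$ is induced by one
of $Y_F$ or of $R'$. A hyperplane of $Y_F$ that is not collapsed by $\eta$ induces
the same hyperplane as its image in $R'$. So the surjection $W\to R'$ collapses at
most $N$ hyperplanes. The preimage of $\theta(R)$ is a convex copy of $Y_F$.

Compose $W\to R'$ with a section of $\eta'$ and then with $\Phi_{F'}$. By
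(i)--(iii), the resulting map $W\to G$ changes distances by a bounded amount, is
boundedly close to $\Phi_F$ on $Y_F$, and takes some $z'\in W$ boundedly close to
$z$. So there is $\k$, depending only on $N$, such that the side lengths
$a',b',c'$ of the triangle $x'y'z'$ are within $\k/2$ of the corresponding
$d_0$-distances. Moreover, the CAT(0) inequality in $W$ gives
\[ d_0(\s_{xy}(s),z)\le\Delta'+\k\,,\qquad\Delta':=\Delta(a',b',c';s,1)\,. \]

Let $d=d_0+3\k/2$ for distinct points. If $x,y,z$ are not distinct, the required
inequality follows directly from (i). Otherwise $a\ge a'+\k$, $b\ge b'+\k$ and
$c\le c'+2\k$, and so
\[
\Delta(a,b,c;s,1)^2\ge\Delta'^2+2\k\bigl((1-s)b'+sa'-2s(1-s)c'\bigr)\,.
\]
In the comparison triangle of $x'y'z'$ we have $b'\ge sc'-\Delta'$ and
$a'\ge(1-s)c'-\Delta'$. The right-hand side above is therefore at least
$\Delta'(\Delta'-2\k)$. Hence $\Delta'\le\Delta(a,b,c;s,1)+2\k$, and the theorem
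follows.
\end{proof}

\end{document}
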